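\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator*{\Av}{Av}

\begin{document}

\title[Lipschitz retracts without linear approximation]{Compact convex Lipschitz retracts without the compact approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lipschitz retractions, Lipschitz approximability, compact approximation property}
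\subjclass[2020]{46B28, 46B80, 46B20, 54C15}

\begin{abstract}
For every $1\le p<2$ we construct a subspace of $\ell_p$ which fails the compact approximation property and nevertheless admits a Lipschitz retraction onto a compact convex set with dense linear span. The Lipschitz constant can be made arbitrarily close to $1$ by taking $p$ close to $2$. Hence the retraction property considered by Godefroy and Ozawa does not imply the approximation property, and Lipschitz approximability does not imply the compact approximation property. We also show that such a retraction exists in every separable space with the $\pi$-property.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}
Let us say that a Banach space has the \emph{Godefroy--Ozawa property} if it admits a Lipschitz retraction onto a compact convex subset with dense linear span. It was asked in \cite{GO14} whether all separable spaces have it. A space with this property is \emph{Lipschitz approximable}: its identity is the pointwise limit of an equi-Lipschitz sequence of maps with relatively compact range (see \cite{Kal12,God20}). The subject of this paper is whether these two nonlinear properties always come from an approximation of the identity by linear operators.

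There is considerable evidence that they do. Godefroy and Kalton \cite[Theorem 5.3]{GK03} proved that equi-Lipschitz approximations with \emph{finite dimensional} range yield the bounded approximation property. H\'ajek and Medina \cite{HM21} established the Godefroy--Ozawa property for spaces with a finite dimensional decomposition, and showed that a sufficiently small retract forces the $\pi$-property. In \cite{HM22} they obtained the bounded approximation property under a mild assumption on the shape of the retract. Godefroy \cite{God20} found Lipschitz approximable spaces without the approximation property, but there the approximating maps are built from compact linear operators, those of Willis' example \cite{Wil92}.

As for negative results, Medina \cite{Med23} constructed a space isomorphic to $\ell_1$ in which the Lipschitz constants of all the retractions in question stay away from $1$. More recently, a countable uniformly discrete metric space whose Lipschitz-free space fails the bounded approximation property was presented in \cite{OAI26}. Such a free space cannot be Lipschitz approximable. Indeed, on a uniformly discrete set a Lipschitz map with relatively compact range can be perturbed, at an arbitrarily small cost in the constant, to a map with finite range, and the latter linearises to an operator of finite rank. The original question thus has a negative answer, and the obstruction is again a linear one. What remains is to understand which spaces have the property. To our knowledge it was open whether the Godefroy--Ozawa property implies the bounded approximation property, and whether Lipschitz approximability implies the bounded compact approximation property.

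We answer both questions in the negative. For each $1\le p<2$, Theorem \ref{main} provides a subspace of $L_p$, isomorphic to a subspace of $\ell_p$, which has the Godefroy--Ozawa property, is Lipschitz approximable with constant $1$, and fails even the compact approximation property. So the theorem of Godefroy and Kalton has no analogue for compact ranges, and the assumptions on the retract in \cite{HM21,HM22} cannot be removed, not even for uniformly convex spaces. For $p$ close to $2$ our retraction is $(1+\ep)$-Lipschitz, in contrast with Medina's space, which has a basis and no such retraction for small $\ep$. The method also extends the positive theorem of \cite{HM21} to all separable spaces with the $\pi$-property (Corollary \ref{pi}). We stress that compactness is required here of the range of a map and not of its difference quotients. For the relation between the latter and the compact approximation property, see \cite{Pre26}.

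Several ingredients have classical sources. The failure of approximation is detected by averaged traces, following Enflo \cite{Enf73}, and our mixed norms on the dyadic tree are a variant of those of Szankowski \cite{Sza78}. Approximating the identity by shifts along a scale of weaker and weaker norms is the idea of Willis \cite{Wil92}. The compact set and the stopping rule that defines the retraction are modelled on the diamonds of \cite{HM21}. The new point is to arrange the scale so that the shifts are far from compact, but become compact once a sparse set of coordinates, depending on the vector, has been truncated.

Section \ref{mainsec} opens with the statement and an outline of the proof. We then give a general criterion for the existence of a retraction, and finally construct the space.

\subsection{Definitions and notation}
All spaces are real. A subset of a Banach space $X$ is \emph{generating} if its linear span is dense. A \emph{retraction} onto $K\subset X$ is a map $R:X\to K$ fixing every point of $K$.

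The space $X$ has the \emph{compact approximation property} if $\Id$ belongs to the closure of the compact operators for the topology of uniform convergence on compact sets. No bound on the norms is required. Every $\tau=\sum_jx_j^*\otimes x_j$ in the projective tensor product $X^*\widehat\otimes_\pi X$ acts on operators by $\tau(S)=\sum_jx_j^*(Sx_j)$, and this functional is continuous for that topology. A separable space has the \emph{$\pi$-property} if there are uniformly bounded projections onto an increasing sequence of finite dimensional subspaces with dense union. We refer to \cite{Cas01} for these notions.

We say that $X$ has \emph{$\delta$-Euclidean planes} if every two dimensional subspace carries a Euclidean norm $|\cdot|$ with $|\cdot|\le\|\cdot\|\le(1+\delta)|\cdot|$. We use three standard facts about $L_p=L_p[0,1]$, $1\le p\le2$. The space $\ell_r$ embeds isometrically in $L_p$ for $p\le r\le2$ (see \cite{BL2000}). Finite dimensional subspaces of $L_p$ embed almost isometrically in $\ell_p$. Finally, $L_p$ has $\delta$-Euclidean planes with $1+\delta=2^{1/p-1/2}$ \cite{Lew78}.

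For a word $\sigma\in\{0,1\}^l$ we write $|\sigma|=l$ and call $l$ its \emph{level}, and $\sigma\mu$ is $\sigma$ followed by the digit $\mu$. The symbol $\Av_{|\sigma|=l}$ denotes the average over all words of level $l$.

\section{Main result}\label{mainsec}

\begin{theorem}\label{main}
Let $1\le p<2$. There is a closed subspace $X$ of $L_p$, isomorphic to a subspace of $\ell_p$, with the following properties.
\begin{enumerate}
\item[(a)] $X$ fails the compact approximation property.
\item[(b)] There is a Lipschitz retraction from $X$ onto a generating compact convex subset.
\item[(c)] The identity of $X$ is the pointwise limit of a sequence of $1$-Lipschitz maps with relatively compact range.
\end{enumerate}
Moreover, given $\ep>0$, the retraction in (b) can be taken $(1+\ep)$-Lipschitz for all $p$ close enough to $2$.
\end{theorem}

\subsection{Sketch of the proof}
To build a retraction we do not need projections onto finite dimensional subspaces $E_n$. It suffices to have equi-Lipschitz maps which fix $E_n$ and land in $E_n$ up to a small error lying in a compact set. The error need not have a small Lipschitz constant. This is Theorem \ref{retract}.

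The space $X$ consists of finite dimensional blocks. Each block is a long chain of copies of one vector space, and the norm has two parts. The first part uses $\ell_r$-norms whose exponent increases along the chain. The second is a Szankowski type norm, multiplied by weights that decrease rapidly along the chain. The shift $T$ along the chain makes the second part small. It also makes the first part small, except on the few coordinates where the vector is large. Truncating these coordinates is nonexpansive for the first part, and harmless for the second, because the weights are too small to notice sparse vectors. So shifting and truncating all the blocks after the $n$th produces the maps we need.

On the other hand, the second part of the norm dominates on suitable vectors with huge support, and it forces every linear operator to have almost the same averaged trace on all levels of a block. Consecutive blocks are linked by an operator of large norm, which passes the trace on to the next block. The link almost commutes with $T$, so it does not interfere with our maps. As the traces of a compact operator tend to $0$, no compact operator can be near the identity.

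\subsection{Construction of the retraction}
Let $E_1\subset E_2\subset\cdots$ be finite dimensional subspaces of a Banach space $X$ with dense union, and put $d_n(x)=\dist(x,E_n)$. A sequence of $\lambda$-Lipschitz maps $f_n:X\to X$ will be called a \emph{$\lambda$-system} if each $f_n$ fixes the points of $E_n$ and there are $\eta_k\ge0$ tending to $0$ such that
\begin{equation}\label{system}
d_k(f_n(x))\le\eta_k\,d_n(x)\qquad(x\in X,\ k\ge n).
\end{equation}
The system is \emph{homogeneous} if $f_n(e+tx)=e+tf_n(x)$ for $e\in E_n$, $t\ge0$ and $x\in X$. These properties pass to subsequences. Comparing $x$ with a nearest point of $E_n$ gives
\begin{equation}\label{move}
\|x-f_n(x)\|\le(1+\lambda)d_n(x).
\end{equation}

\begin{theorem}\label{retract}
If $X$ has a $\lambda$-system, then there is a Lipschitz retraction from $X$ onto a generating compact convex set, with constant depending only on $\lambda$. For every $\ep>0$ there is $\delta>0$ such that the constant can be taken to be $1+\ep$ whenever $X$ has $\delta$-Euclidean planes and a homogeneous $(1+\delta)$-system.
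\end{theorem}

The next lemma is needed only for the second assertion.

\begin{lemma}\label{euclid}
Let $0<\kappa\le1$ and suppose that $X$ has $\kappa^2$-Euclidean planes.
\begin{enumerate}
\item If $y$ is a nearest point to $x$ in a convex set containing $z$, then $\|y-z\|\le\|x-z\|+5\kappa\|x-y\|$.
\item If $(f_n)$ is a homogeneous $(1+\kappa^2)$-system, $\eta_n\le\kappa^2$, and $e$ is a nearest point to $x$ in $E_n$, then $\|f_n(x)-e\|\le13\kappa\,d_n(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first claim that
\begin{equation}\label{plane}
\|x\|=\|u\|=1,\quad\|x-\kappa u\|\ge1\quad\Longrightarrow\quad\|u+\kappa x\|\le1+5\kappa^2.
\end{equation}
Indeed, for the Euclidean norm of a plane containing $x$ and $u$,
$$|u+\kappa x|^2=(1+\kappa^2)(|x|^2+|u|^2)-|x-\kappa u|^2\le2(1+\kappa^2)-(1-2\kappa^2)=1+4\kappa^2,$$
and $(1+\kappa^2)(1+2\kappa^2)\le1+5\kappa^2$.

(1) We may assume that $y=0$, $\|x\|=1$ and $z\ne0$. Put $u=z/\|z\|$. The convex function $t\mapsto\|x-tu\|$ equals $1$ at $0$ and is at least $1$ for small $t>0$, hence for all $t>0$. If $\varphi$ is a norming functional for $u$, then \eqref{plane} gives $\varphi(x)\le5\kappa$. Thus $\|z-x\|\ge\|z\|-5\kappa$.

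(2) We may assume that $e=0$ and $\|x\|=1$. Choose $y\in E_n$ with $\|f_n(x)-y\|\le\kappa^2$. If $y\ne0$, put $u=y/\|y\|$. Since $f_n$ fixes $-u/\kappa$, \eqref{plane} yields
$$\|y\|+\frac1\kappa-\kappa^2\le\Big\|f_n(x)+\frac u\kappa\Big\|\le(1+\kappa^2)\Big\|x+\frac u\kappa\Big\|\le\frac1\kappa+11\kappa.$$
In any case $\|f_n(x)\|\le11\kappa+2\kappa^2\le13\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{retract}]
Put $E_0=\{0\}$ and $f_0=0$. Fix $c>0$ such that
\begin{equation}\label{defc}
d_k(f_n(x))\le d_k(x)+c\,d_n(x)\qquad(x\in X,\ 0\le k<n).
\end{equation}
By \eqref{move} we may always take $c=1+\lambda$. Choose weights with $a_{-1}=0$, $a_0=1$ and $a_{n+1}\ge\max\{2,6c,1/c\}\,a_n$. After passing to a subsequence of the system, we may assume that $\sum_{k\ge1}a_k\eta_k\le c$. Define
$$G(x)=\sum_{k\ge0}a_kd_k(x)\in[0,\infty],\qquad K=\{x\in X:G(x)\le1\}.$$
The set $K$ is closed, convex and bounded, and it lies within distance $1/a_n$ of $E_n$ for every $n$. Hence it is compact. It is generating because $G$ is homogeneous and finite on each $E_n$.

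\textbf{Step 1: definition of the retraction.} For $n\ge0$ consider the seminorm
$$B_n(x)=\sum_{0\le k<n}a_kd_k(x)+3ca_{n-1}d_n(x).$$
It is $(2+3c)a_{n-1}$-Lipschitz. From \eqref{system} and \eqref{defc} we get $G(f_n(x))\le B_n(x)$. Moreover $B_0=0$, $B_n(x)\to G(x)$, and
\begin{equation}\label{slope}
B_{n+1}-B_n=(a_n-3ca_{n-1})d_n+3ca_nd_{n+1}\ge\tfrac12a_nd_n.
\end{equation}
For $0\le s\le1$ put $B_{n+s}=(1-s)B_n+sB_{n+1}$ and $f_{n+s}=(1-s)f_n+sf_{n+1}$. By convexity, $G(f_t(x))\le B_t(x)$ for all $t\ge0$. By \eqref{slope}, the function $t\mapsto B_t(x)$ increases strictly until it reaches $G(x)$, if it ever does. So for $x\notin K$ there is a unique $t(x)$ with $B_{t(x)}(x)=1$. We obtain a retraction onto $K$ by setting
$$R(x)=x\quad(x\in K),\qquad R(x)=f_{t(x)}(x)\quad(x\notin K).$$

\textbf{Step 2: reduction to one interval.} Let
$$A_n=\{x\notin K:B_n(x)\le1\le B_{n+1}(x)\}.$$
We claim that $R$ is $\Lambda$-Lipschitz on $X$ as soon as it is $\Lambda$-Lipschitz on every $A_n$. A compact segment disjoint from $K$ is contained in $\{B_n>1\}$ for some $n$. As the $B_k$ are convex, the segment splits into finitely many closed subsegments, each contained in some $A_k$, and so $R$ is $\Lambda$-Lipschitz on it. An arbitrary segment meets $K$ in a convex set. Therefore it only remains to check that $R$ is continuous at each $x\in K$.

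Let $x_j\to x$ with $x_j\notin K$. We may assume that $t(x_j)\to t\in[0,\infty]$. If $t=\infty$, then $R(x_j)\to x$ by \eqref{move}. If $t<\infty$, then $R(x_j)\to f_t(x)$ and $B_t(x)=1\ge G(x)$. By \eqref{slope} this forces $d_{\lfloor t\rfloor}(x)=0$, so $f_t(x)=x$. The claim follows.

\textbf{Step 3: the Lipschitz estimate.} Let $x,x'\in A_n$, with $t(x)=t=n+s$ and $t(x')=t'$. Solving $B_{t'}(x')=B_t(x)$ for $t'-t$ gives
\begin{equation}\label{diff}
R(x')-R(x)=f_t(x')-f_t(x)-\big(B_t(x')-B_t(x)\big)\frac{f_{n+1}(x')-f_n(x')}{B_{n+1}(x')-B_n(x')}.
\end{equation}
By \eqref{move} and \eqref{slope}, the quotient has norm at most $4(1+\lambda)/a_n$. Thus we may take $\Lambda=\lambda+4(1+\lambda)(2+3c)$, which proves the first assertion.

\textbf{Step 4: the constant $1+\ep$.} Assume the hypotheses of the second assertion with $\delta=\kappa^2$, where $\kappa\le1/108$. Discarding finitely many terms, we may suppose that $\eta_n\le\kappa^2$ for all $n$. By Lemma \ref{euclid}, inequality \eqref{defc} holds with $c=18\kappa$, and we carry out the construction with this value. Below, the constants implicit in $O(\cdot)$ are absolute.

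Let $x,x'\in A_n$ be as in Step 3. By symmetry we may assume that $b=d_n(x')-d_n(x)\ge0$. Note that $b\le\|x'-x\|$ and $d_n(x')>0$. Write $x'=e+d_n(x')u$, where $e$ is a nearest point of $E_n$ and $\|u\|=1$. The function $B_t-sa_nd_n$ is $5ca_n$-Lipschitz, so
$$B_t(x')-B_t(x)=a_n\big(sb+O(c)\|x'-x\|\big).$$
The denominator in \eqref{diff} differs from $a_nd_n(x')$ by at most $3ca_nd_n(x')$. The numerator equals $d_n(x')(f_{n+1}(u)-f_n(u))$, where $\|f_n(u)\|\le c$ by Lemma \ref{euclid}(2) and $\|f_{n+1}(u)\|\le2$. Homogeneity also gives $f_{n+1}(x')-bf_{n+1}(u)=f_{n+1}(x'-bu)$. Hence, up to a vector of norm $O(c)\|x'-x\|$, the difference $R(x')-R(x)$ equals
$$(1-s)\big(f_n(x')-f_n(x)\big)+s\big(f_{n+1}(x'-bu)-f_{n+1}(x)\big).$$
Now $x'-bu$ is a nearest point to $x'$ in the convex set $\{z:d_n(z)\le d_n(x)\}$, which contains $x$. By Lemma \ref{euclid}(1), $\|x'-bu-x\|\le(1+c)\|x'-x\|$. Therefore $R$ is $(1+O(\kappa))$-Lipschitz, and it suffices to take $\kappa$ small.
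\end{proof}

\subsection{Final construction}
Fix $1\le p<2$ and put $\gamma=\frac12(\frac1p-\frac12)$. For $n\ge2$ we set
$$m_n=n^6,\qquad\eta_n=2^{-n^2},\qquad\xi_n=2^{-n^{11}},\qquad\theta_n=2^{-n^{12}},\qquad h_n=n^{13},$$
and define exponents $r_{n,i}$, for $0\le i\le m_n$, by
$$\frac1{r_{n,i}}=\frac1p-\gamma-\frac{\gamma}{n-i/m_n}.$$
They satisfy
\begin{equation}\label{exp}
\frac12\le\frac1{r_{n,i}}\le\frac1p-\gamma,\qquad\frac1{r_{n,i-1}}-\frac1{r_{n,i}}\ge\frac{\gamma}{n^8},\qquad r_{n+1,j}\le r_{n,0}.
\end{equation}
We fix $N\ge4$ so large that for all $n\ge N$,
\begin{equation}\label{choice}
2m_n2^{-\gamma n^3}\le\eta_n,\qquad96n^8\theta_{n-1}\xi_n^{-2}\le\eta_n,\qquad(4+2n^2)\sum_{k>n}\eta_k\le\eta_n.
\end{equation}
From now on blocks are indexed by $n\ge N$.

\medskip
\textbf{The mixed norms.} For $g:\{0,1\}^l\to\R$ and $I\subset\{1,\dots,l\}$ let
$$\|g\|_I=\bigg(\sum_{u\in\{0,1\}^I}\Big(\sum_{\sigma|_I=u}g(\sigma)^2\Big)^{p/2}\bigg)^{1/p}.$$
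Let $D_n$ be the set of words $\sigma$ with $h_n\le|\sigma|\le h_{n+1}$, and let $V_n=\R^{D_n}$. The \emph{forms} of $V_n$ are the following linear maps from $V_n$ to the functions on $\{0,1\}^l$:
$$\begin{aligned}
(\varphi_{l,\mu}v)(\sigma)&=v(\sigma\mu)-v(\sigma)&&(h_n\le l<h_{n+1},\ \mu=0,1),\\
(\varphi_{l,2}v)(\sigma)&=v(\sigma)&&(h_n\le l\le h_{n+1}).
\end{aligned}$$
Fix a bijection $\chi:\Z_2\times\Z_3\times\{0,1,2\}\to\Z_{18}$. To the form $\varphi_{l,\mu}$ of $V_n$ we attach the \emph{digit set}
$$I(n,l,\mu)=\{1\le j\le h_n:\ j\equiv\chi(n,l,\mu)\pmod{18}\}.$$
Two digit sets are disjoint unless the corresponding triples agree in $\Z_2\times\Z_3\times\{0,1,2\}$. Summing over all the forms of $V_n$, define
$$S_n(v)=\Big(\sum_{l,\mu}\|\varphi_{l,\mu}v\|_{I(n,l,\mu)}^p\Big)^{1/p}.$$
Each coordinate of $v$ appears at most four times, so $S_n(v)\le4\|v\|_1$.

\medskip
\textbf{The blocks.} For $y=(y_1,\dots,y_{m_n})$ in $Y_n=V_n^{m_n}$ put
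$$|y|_n=\Big(\sum_i\|y_i\|_{r_{n,i}}^p\Big)^{1/p},\qquad|y|_n'=\Big(\sum_i\|y_i\|_{r_{n,i-1}}^p\Big)^{1/p},$$
$$[y]_n=\theta_n\Big(\sum_i\big(\eta_n^{\,i}S_n(y_i)\big)^p\Big)^{1/p}.$$
We write $\|y\|_r$ for the $\ell_r$-norm of the family of all coordinates $y_i(\sigma)$. On every block, $T$ denotes the shift $Ty=(0,y_1,\dots,y_{m_n-1})$. Then
\begin{equation}\label{basic}
\|y\|_2\le|y|_n\le|y|'_n,\qquad|Ty|_n'\le|y|_n,\qquad[Ty]_n\le\eta_n[y]_n,\qquad[y]_n\le4\theta_n\|y\|_1.
\end{equation}

\textbf{The links.} Writing $m=m_n$, define $J_n:V_n\to Y_n$ and $Q_n:Y_n\to V_n$ by
$$J_nv=m^{-1/p}(v,\dots,v),\qquad Q_ny=\sum_{i=1}^mw_iy_i,\qquad w_i=\frac{2m^{1/p}(m+1-i)}{m(m+1)}.$$
Then $Q_nJ_n=\Id$. If $p'$ is the conjugate exponent and $w_{m+1}=0$, we have
\begin{equation}\label{weights}
\|(w_i)_{i\le m}\|_{p'}\le2,\qquad\|(w_i-w_{i+1})_{i\le m}\|_{p'}\le2/m.
\end{equation}
Let $C_n:V_{n+1}\to V_n$ copy the values on the common level $h_{n+1}$ and put zeros elsewhere. The link between consecutive blocks is
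$$W_n=n^2J_nC_nQ_{n+1}:Y_{n+1}\to Y_n.$$
The range of $W_{n+1}$ is supported on the level $h_{n+2}$, and therefore
\begin{equation}\label{nil}
W_nW_{n+1}=W_nTW_{n+1}=0.
\end{equation}

\begin{fact}\label{link}
For $y\in Y_{n+1}$ we have $|W_ny|_n'\le2n^2|y|_{n+1}$, $\|W_ny\|_1\le2n^8\|y\|_1$, and
$$|W_n(\Id-T)y|_n'\le\frac2n|y|_{n+1},\qquad|(TW_n-W_nT)y|_n'\le\frac4n|y|_{n+1}.$$
\end{fact}
\begin{proof}
Let $r=r_{n,0}$. By \eqref{exp}, \eqref{weights} and H\"older's inequality,
$$\|Q_{n+1}y\|_r\le2|y|_{n+1},\qquad\|Q_{n+1}(\Id-T)y\|_r\le2n^{-6}|y|_{n+1}.$$
Also $|J_nv|_n'\le\|v\|_r$ and $|(\Id-T)J_nv|'_n=m_n^{-1/p}\|v\|_r\le n^{-3}\|v\|_r$. The three estimates for $|\cdot|'_n$ follow, because $TW_n-W_nT=W_n(\Id-T)-(\Id-T)W_n$. For the $\ell_1$-norms, $Q_{n+1}$ has norm at most $2$ and $J_n$ has norm at most $m_n$.
\end{proof}

\textbf{The space.} For a finitely supported sequence $x=(x_n)_{n\ge N}$ with $x_n\in Y_n$, put
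$$\widetilde x_n=x_n-W_nx_{n+1}.$$
By \eqref{nil}, $x_n=\widetilde x_n+W_n\widetilde x_{n+1}$. We define
$$|x|=\Big(\sum_n|\widetilde x_n|_n^p\Big)^{1/p},\qquad[x]=\Big(\sum_n[x_n]_n^p\Big)^{1/p},\qquad\|x\|=\big(|x|^p+[x]^p\big)^{1/p},$$
and let $X$ be the completion under $\|\cdot\|$. The map $x\mapsto(\widetilde x_n,x_n)_n$ embeds $X$ isometrically in the $\ell_p$-sum of the spaces $(Y_n,|\cdot|_n)$ and $(Y_n,[\cdot]_n)$. In particular the elements of $X$ are sequences, and the formulas above remain valid for them. All these finite dimensional spaces embed isometrically in $L_p$. So $X$ is isometric to a subspace of $L_p$ and isomorphic to a subspace of $\ell_p$.

Let $E_n=\{x\in X:x_k=0\text{ for all }k>n\}$ and $d_n=\dist(\cdot,E_n)$. Since $x_k$ and $\widetilde x_k$ vanish on $E_n$ for $k>n$,
\begin{equation}\label{tails}
|\widetilde x_k|_k\le d_n(x),\qquad[x_k]_k\le d_n(x)\qquad(k>n).
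\end{equation}
For $k>N$ and $z\in Y_k$, let $U_kz\in X$ have $k$th entry $z$, $(k-1)$th entry $W_{k-1}z$, and all other entries zero. If $x=U_kz$, then $\widetilde x_k=z$ and $\widetilde x_j=0$ for $j\ne k$.

\begin{fact}\label{sparse}
If $k>N$ and $z\in Y_k$ has at most $8\xi_k^{-2}$ nonzero coordinates, then $[U_kz]\le\eta_k\|z\|_\infty$.
\end{fact}
\begin{proof}
By \eqref{basic} and Fact \ref{link}, $[U_kz]\le12k^8\theta_{k-1}\|z\|_1$. Now use \eqref{choice}.
\end{proof}

We can now produce the nonlinear approximations.

\begin{proposition}\label{maps}
For every $n\ge N$ there is a $(1+5/n)$-Lipschitz map $f_n:X\to X$ such that $f_n(e+tx)=e+tf_n(x)$ for $e\in E_n$, $t\ge0$, $x\in X$, and
$$d_l(f_n(x))\le\eta_l\,d_n(x)\qquad(x\in X,\ l\ge n).$$
\end{proposition}
\begin{proof}
\textbf{Step 1: shifting.} For finitely supported $x$, let $Fx$ be obtained by replacing $x_k$ with $Tx_k$ for every $k>n$. Put $z_k(x)=(\widetilde{Fx})_k$. Using \eqref{nil}, we find
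$$z_k(x)=\begin{cases}
\widetilde x_k&\text{if }k<n,\\
\widetilde x_n+W_n(\Id-T)\widetilde x_{n+1}&\text{if }k=n,\\
T\widetilde x_k+(TW_k-W_kT)\widetilde x_{k+1}&\text{if }k>n.
\end{cases}$$
By \eqref{basic} and Fact \ref{link}, $|Fx|\le(1+4/n)|x|$ and $[Fx]\le[x]$. So $F$ extends to an operator on $X$ of norm at most $1+4/n$, which fixes $E_n$. By \eqref{tails} we also have
\begin{equation}\label{gain}
|z_k(x)|_k'\le2d_n(x)\qquad(k>n).
\end{equation}

\textbf{Step 2: truncating.} Let $\cut_t$ act on each coordinate by $a\mapsto\max\{-t,\min\{a,t\}\}$. Fix $x\in X$, write $d=d_n(x)$, and for $k>n$ put
$$u_k(x)=\cut_{\xi_kd}\big(z_k(x)\big),\qquad v_k(x)=z_k(x)-u_k(x).$$
If $d=0$, all these vectors are zero. Recall that $\|g\|_{s}\le\|g\|_r^{r/s}\|g\|_\infty^{1-r/s}$ for $r\le s$. We apply this to the $i$th component of $u_k(x)$, with $r=r_{k,i-1}$ and $s=r_{k,i}$. Here $1-r/s\ge\gamma/k^8$ by \eqref{exp}. Thus \eqref{gain} and \eqref{choice} give
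\begin{equation}\label{flat}
|u_k(x)|_k\le2m_k\,\xi_k^{\gamma/k^8}d\le\eta_kd.
\end{equation}
Since $\|z_k(x)\|_2\le2d$, the vector $v_k(x)$ has at most $4\xi_k^{-2}$ nonzero coordinates, each of modulus at most $2d$. By Fact \ref{sparse},
\begin{equation}\label{peak}
[U_kv_k(x)]\le2\eta_kd.
\end{equation}
We define
$$f_n(x)=Fx-\sum_{k>n}U_kv_k(x).$$
The series converges in $X$, by \eqref{peak} and because $|v_k(x)|_k\le|z_k(x)|_k$. For $y=f_n(x)$ we have $\widetilde y_k=z_k(x)$ if $k\le n$, and $\widetilde y_k=u_k(x)$ if $k>n$. The maps $v_k$ are positively homogeneous and invariant under translations by $E_n$. Hence $f_n(e+tx)=e+tf_n(x)$.

\textbf{Step 3: the Lipschitz constant.} Let $x,x'\in X$ with $d=d_n(x)\le d'=d_n(x')$, and let $k>n$. If $d>0$, then coordinatewise
$$\big|\cut_{\xi_kd'}(z_k(x))-\cut_{\xi_kd}(z_k(x))\big|\le\frac{d'-d}{d}\,\big|\cut_{\xi_kd}(z_k(x))\big|,$$
and if $d=0$ the left side vanishes. As $\cut_{\xi_kd'}$ is nonexpansive in each coordinate, \eqref{flat} implies
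$$|u_k(x')-u_k(x)|_k\le|z_k(x'-x)|_k+\eta_k\|x'-x\|.$$
The vector $v_k(x')-v_k(x)$ has at most $8\xi_k^{-2}$ nonzero coordinates. Their moduli are at most $\|z_k(x'-x)\|_\infty+\xi_k(d'-d)\le3\|x'-x\|$, so Fact \ref{sparse} applies to it. Writing $\eta=\sum_{k>n}\eta_k$, we conclude that
$$\begin{aligned}
|f_n(x')-f_n(x)|&\le|F(x'-x)|+\eta\|x'-x\|,\\
[f_n(x')-f_n(x)]&\le[F(x'-x)]+3\eta\|x'-x\|.
\end{aligned}$$
The Lipschitz constant of $f_n$ is therefore at most $1+4/n+4\eta\le1+5/n$.

\textbf{Step 4: the distance to $E_l$.} Let $l\ge n$, $d=d_n(x)$ and $y=f_n(x)$. Let $w$ be obtained from $y$ by replacing the entries of index at most $l$ with $0$, so that $d_l(y)\le\|w\|$. We have $\widetilde w_k=u_k(x)$ for $k>l$, $\widetilde w_l=-W_lu_{l+1}(x)$, and $\widetilde w_k=0$ for $k<l$. By \eqref{flat} and Fact \ref{link},
$$|w|\le(1+2l^2)\,d\sum_{k>l}\eta_k.$$
The terms $U_kv_k(x)$ with $k\le l$ do not contribute to $w$. So by \eqref{basic}, \eqref{tails} and \eqref{peak},
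$$[w]\le\sum_{k>l}[Tx_k]_k+\sum_{k>l}[U_kv_k(x)]\le3d\sum_{k>l}\eta_k.$$
The last condition in \eqref{choice} now gives $\|w\|\le\eta_ld$.
\end{proof}

We turn to the linear operators on $X$. For $v\in V_n$, let $v^{(n)}\in X$ have $n$th entry $J_nv$ and all other entries zero. For $\sigma\in D_n$ put
$$e_{n,\sigma}=(\mathbf 1_{\{\sigma\}})^{(n)},\qquad e^*_{n,\sigma}(x)=(Q_nx_n)(\sigma).$$
These vectors and functionals are biorthogonal.

\begin{lemma}\label{small}
There is a constant $C$ such that each of the following tensors has projective norm at most $\rho_n=2^{Cn^{12}-\gamma n^{13}/18}$:
\begin{enumerate}
\item $\Av_{|\sigma|=l}\,(e^*_{n,\sigma\mu}-e^*_{n,\sigma})\otimes(e_{n,\sigma\mu}+e_{n,\sigma})$,
\item $\Av_{|\sigma|=l}\,e^*_{n,\sigma\mu}\otimes e_{n,\sigma}$,
\item $\Av_{|\sigma|=l}\,e^*_{n,\sigma}\otimes e_{n,\sigma\mu}$,
\item $\Av_{|\sigma|=l}\,e^*_{n,\sigma}\otimes e_{k,\sigma}$.
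\end{enumerate}
In (1)--(3), $h_n\le l<h_{n+1}$ and $\mu\in\{0,1\}$. In (4), $k=n\pm1\ge N$ and $l$ is the level common to $D_n$ and $D_k$.
\end{lemma}
\begin{proof}
Put $k=n$ in cases (1)--(3), and write the tensor as $\Av_{|\sigma|=l}g_\sigma\otimes v_\sigma^{(k)}$. In the four cases let $\varphi$ be, respectively, the form $\varphi_{l,\mu}$, $\varphi_{l+1,2}$, $\varphi_{l,2}$, $\varphi_{l,2}$ of $V_n$, and let $I$ be its digit set. Then $g_\sigma(x)$ is the value of $\varphi(Q_nx_n)$ at $\sigma$, or at $\sigma\mu$ in case (2).

Partition $\{0,1\}^l$ into cubes by fixing the digits outside $I$. Each cube $A$ has $a=2^{|I|}\ge2^{h_n/18-1}$ points. Given $A$ and signs $(\epsilon_\sigma)_{\sigma\in A}$, let
$$g=\sum_{\sigma\in A}\epsilon_\sigma g_\sigma,\qquad v=\sum_{\sigma\in A}\epsilon_\sigma v_\sigma\in V_k.$$
Different points of $A$ have different restrictions to $I$. By H\"older's inequality,
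\begin{equation}\label{functional}
|g(x)|\le a^{1-1/p}S_n(Q_nx_n)\le2m_n\theta_n^{-1}\eta_n^{-m_n}a^{1-1/p}\|x\|.
\end{equation}

The vector $v$ has at most $2a$ nonzero coordinates, all equal to $\pm1$ and lying on the levels $l$ and $l+1$. By \eqref{exp} and Fact \ref{link},
$$|v^{(k)}|\le(1+2k^2)(2a)^{1/p-\gamma}.$$
Let $\psi$ be a form of $V_k$ with $\psi v\ne0$. Its first index is $l-1$, $l$ or $l+1$, so there are at most nine such forms. We claim that its digit set $I'$ is disjoint from $I$. In case (4) this holds because $k$ and $n$ have different parities. In cases (1)--(3) we have $\varphi v=0$, so $\psi\ne\varphi$, and the claim follows because $l-1,l,l+1$ are distinct modulo $3$.

Every word in the support of $\psi v$ shares its first $h_k$ digits with a point of $A$. By the claim, all these words have the same restriction to $I'$. Consequently
$$\|\psi v\|_{I'}=\|\psi v\|_2\le2\sqrt{2a},\qquad[v^{(k)}]\le S_k(v)\le18\sqrt{2a}.$$
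Since $1/2\le1/p-\gamma$, these estimates and \eqref{functional} give $\|g\|\,\|v^{(k)}\|\le2^{C'n^{12}}a^{1-\gamma}$ for some constant $C'$. The tensor $\sum_{\sigma\in A}g_\sigma\otimes v_\sigma^{(k)}$ is the average of $g\otimes v^{(k)}$ over all choices of signs, so its projective norm obeys the same bound. Summing over the $2^l/a$ cubes and dividing by $2^l$, we obtain $2^{C'n^{12}}a^{-\gamma}$, as required.
\end{proof}

\begin{proposition}\label{nocap}
There is $\tau\in X^*\widehat\otimes_\pi X$ such that $\tau(\Id)=1$ and $\tau(S)=0$ for every compact operator $S$ on $X$.
\end{proposition}
\begin{proof}
For $h_n\le l\le h_{n+1}$ let $\tau_{n,l}=\Av_{|\sigma|=l}e^*_{n,\sigma}\otimes e_{n,\sigma}$, so that $\tau_{n,l}(\Id)=1$. Omitting the index $n$, we have
$$e^*_{\sigma\mu}\otimes e_{\sigma\mu}-e^*_\sigma\otimes e_\sigma=(e^*_{\sigma\mu}-e^*_\sigma)\otimes(e_{\sigma\mu}+e_\sigma)-e^*_{\sigma\mu}\otimes e_\sigma+e^*_\sigma\otimes e_{\sigma\mu}.$$
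Averaging over $\sigma$ and $\mu$ and applying Lemma \ref{small} yields
\begin{equation}\label{inside}
\|\tau_{n,l+1}-\tau_{n,l}\|_\pi\le3\rho_n\qquad(h_n\le l<h_{n+1}).
\end{equation}

To pass from one block to the next, let $|\sigma|=h_{n+1}$ and put
$$b_\sigma=e_{n+1,\sigma}+n^2e_{n,\sigma},\qquad b^*_\sigma=e^*_{n,\sigma}-n^2e^*_{n+1,\sigma}.$$
By the definition of the link,
$$b_\sigma=U_{n+1}J_{n+1}\mathbf 1_{\{\sigma\}},\qquad b_\sigma^*(x)=(Q_n\widetilde x_n)(\sigma).$$
Thus $|b_\sigma|=1$, and Fact \ref{sparse} gives $\|b_\sigma\|\le2$. By \eqref{weights}, $\|b^*_\sigma\|\le2$. Moreover
$$e^*_{n,\sigma}\otimes e_{n,\sigma}-e^*_{n+1,\sigma}\otimes e_{n+1,\sigma}=\frac{b^*_\sigma\otimes b_\sigma}{n^2}-\frac{e^*_{n,\sigma}\otimes e_{n+1,\sigma}}{n^2}+n^2e^*_{n+1,\sigma}\otimes e_{n,\sigma}.$$
By Lemma \ref{small}(4),
\begin{equation}\label{across}
\|\tau_{n,h_{n+1}}-\tau_{n+1,h_{n+1}}\|_\pi\le\frac4{n^2}+\rho_n+n^2\rho_{n+1}.
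\end{equation}
Since $\sum_nh_{n+1}\rho_n<\infty$, inequalities \eqref{inside} and \eqref{across} show that $(\tau_{n,h_n})_n$ converges in $X^*\widehat\otimes_\pi X$. Its limit $\tau$ satisfies $\tau(\Id)=1$.

Let $S$ be compact. Using $e_{n+1,\sigma}=b_\sigma-n^2e_{n,\sigma}$ and Lemma \ref{small}(4) once more,
$$|\tau_{n+1,h_{n+1}}(S)|\le\max_{|\sigma|=h_{n+1}}|e^*_{n+1,\sigma}(Sb_\sigma)|+n^2\rho_{n+1}\|S\|.$$
For every $x\in X$, the entries $x_{n+1}$ and $\widetilde x_{n+1}$ agree on the level $h_{n+1}$. Hence, for $\sigma$ on that level, $|e^*_{n+1,\sigma}(x)|\le2|\widetilde x_{n+1}|_{n+1}$, and this tends to $0$ uniformly on compact sets. All the vectors $Sb_\sigma$ lie in one compact set. Therefore $\tau(S)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) follows from Proposition \ref{nocap}. By Proposition \ref{maps}, for every $\delta>0$ the maps $f_n$ with $n\ge\max\{N,5/\delta\}$ form a homogeneous $(1+\delta)$-system. Theorem \ref{retract} then gives (b). It also gives the final assertion, since $X$ has $\delta$-Euclidean planes when $2^{1/p-1/2}\le1+\delta$.

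For (c), let $\psi_n(t)=\min\{1,\max\{0,2-\frac1n\log t\}\}$, with $\psi_n(0)=1$, and put $g_n(x)=\psi_n(\|x\|)x$. The map $g_n$ has bounded range and fixes the ball of radius $\exp(n)$. For $0<\|y\|\le\|x\|$,
$$\|g_n(x)-g_n(y)\|\le\|x-y\|+\frac{\|y\|}{n}\log\frac{\|x\|}{\|y\|}\le\Big(1+\frac1n\Big)\|x-y\|.$$
By Proposition \ref{maps}, $f_n$ sends bounded sets to relatively compact sets, and by \eqref{move}, $f_n\to\Id$ pointwise. So the maps $(1+1/n)^{-1}(1+5/n)^{-1}f_n\circ g_n$ have the required properties.
\end{proof}

Theorem \ref{retract} also has a consequence in the positive direction.

\begin{corollary}\label{pi}
Every separable Banach space with the $\pi$-property admits a Lipschitz retraction onto a generating compact convex subset.
\end{corollary}
\begin{proof}
Uniformly bounded projections onto the spaces $E_n$ form a $\lambda$-system with $\eta_k=0$.
\end{proof}

In this case no subsequence is needed in the proof of Theorem \ref{retract}, so the weights $a_n$ may grow as fast as we wish in terms of $\dim E_n$. The retract contains the ball of $E_n$ of radius $1/(2a_{n-1})$ and lies within distance $1/a_n$ of $E_n$. This is the kind of smallness from which the $\pi$-property is deduced in \cite{HM21}.

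We have not decided whether the bounded approximation property implies the Godefroy--Ozawa property, nor whether a space as in Theorem \ref{main} exists inside $\ell_p$ for $p>2$.

\end{document}
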